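# Online Facility Location with Arbitrary Delay in Doubling Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online facility location with delay, $n$ clients arrive over time in a metric space, and a facility serves clients only at the moment when it is opened. An algorithm pays for openings, for distances and for waiting. We study the general form of the problem, where each client reveals its own waiting cost function on arrival; this includes deadlines. The best published ratio for this form is logarithmic, even on the line (Azar and Touitou, FOCS 2020). Bienkowski, Böhm, Byrka and Marcinkowski (APPROX 2022) obtained $O(\log n/\log\log n)$ for linear waiting costs.

We show that every metric of doubling dimension $d$ admits a randomized algorithm with competitive ratio $\sqrt{\log n}\cdot(d\log\log n)^{O(1)}$, for arbitrary waiting costs and non-uniform opening costs. The exponent $1/2$ is optimal already on the line. This determines the competitive ratio in every Euclidean space of fixed dimension, up to powers of $\log\log n$.

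## 1 Introduction

In facility location, we are given clients in a metric space and choose sites at which to open facilities. We pay a site-dependent price for each facility, and for each client we pay its distance to the facility serving it. Offline, the problem has constant-factor approximations [12].

When $n$ clients come one by one and must be served on arrival, the optimal competitive ratio is $\Theta(\log n/\log\log n)$ [13, 9]. Simple geometry does not help: the lower bound of Fotakis [9] holds on the line, even against randomized algorithms.

Azar and Touitou [3] introduced the version *with delay*. A client may now wait, at a cost, but a facility is available only at the moment of its opening. Bienkowski et al. [7] call this the one-sided variant.

**Facility location with linear delay.** If every waiting cost equals the waiting time, there is a deterministic $O(\log n/\log\log n)$-competitive algorithm [7]. Its analysis relies on linearity.

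**Facility location with arbitrary delay.** In the original formulation, each client has its own waiting cost function. Azar and Touitou [4] gave an $O(\log m)$-competitive algorithm for spaces with $m$ points. We know of no better published bound even for deadlines on the line.

### 1.1 Our Results and Techniques

**Theorem 1.** *In every metric space of doubling dimension $d$, online facility location with arbitrary waiting costs and non-uniform opening costs admits a randomized algorithm with competitive ratio $\sqrt{\log n}\cdot(d\log\log n)^{O(1)}$, where $n$ is the number of clients.*

The bound depends neither on the size of the space nor on its aspect ratio. On the line it is polynomially smaller than the optimal ratio without delay.

We first relax the problem to a covering variant (Section 2). By LP duality, the best fractional ratio for this variant is certified by a random instance with random dual masses (Section 3). The dual constraints limit only the *conditionally expected* mass near a site. An optimal facility could therefore collect a unit of mass at each of $\log n$ distance scales, if each unit came as a surprise.

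Section 4 shows that this cannot happen. As waiting costs are known in advance, most of the mass can be foreseen with probability about $1/\sqrt{\log n}$, well before it expires. A potential argument then lines up the foreseen mass of different scales at a single place and time, where the constraints bound it. This leaves room for only about $\sqrt{\log n}$ scales per facility.

Finally, the covering variant lets a client use the best facility it has seen, whereas real connections are irrevocable. Section 5 removes this difference.

Our result is information-theoretic: the fractional algorithm comes from duality and compactness, and we claim no bound on running time. We do not know whether Theorem 1 extends to general metrics or to deterministic algorithms.

### 1.2 Related work

Delays have also been studied for multi-level aggregation [6, 1], network design [4] and online service [15]. For set cover with delay, an $\Omega(\sqrt{\log n})$ lower bound [2] was later raised to a nearly logarithmic one [14], so some structure is needed for a result like ours. A ratio equal to the square root of a logarithm also occurs in clairvoyant dynamic bin packing [5].

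**Earlier techniques.** Kesselheim, Molinaro, Patton and Singla [11] use the minimax principle [16] and posterior martingales to prove upper bounds for fractional online problems. We start from the same viewpoint but work in the dual. Taking the most urgent requests within a doubling budget, as our inspections do, is an idea from [6, 4]. The random partition in Section 3 is standard [10].

### 1.3 Remark about the Exponent

The following example shows that $1/2$ is the right exponent. It weights clients as in [9]. The proof of Theorem 1 does not use it.

**Observation 2.** *On the line, with unit opening costs and deadlines, every randomized algorithm has ratio $\Omega(\sqrt{\log n/\log\log n})$.*

*Proof.* Let $q$ be even, $k=q^2$ and $R=q^4$. Place a word $u$ of length $i$ over $\{0,\dots,q-1\}$ at $x(u)=\sum_l u_lR^{-l}$. Distinct words of length $i$ are at least $R^{-i}$ apart, and all extensions of $u$ lie within $qR^{-i-1}$ of $x(u)$. A *bundle* at $u$ consists of $R^i$ identical clients at $x(u)$. It costs at least $1/4$ unless it is *hit*, that is, unless a facility opens within $R^{-i}/4$ of it between its arrival and its deadline. The words of the bundles hit by one facility are prefixes of a single word.

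A *period* of rank $i\ge1$ is a time interval with $q$ disjoint slots in the interior of each half. Draw $\kappa$ uniformly from $\{1,\dots,q\}$. The first $\kappa$ slots of the first half and the first $q-\kappa$ slots of the second half are its subperiods, of rank $i-1$. At the start of each of the first $\kappa$ subperiods, release a bundle at every word of length $i$ ending in $0$, with deadline at the midpoint of the period. The input is one period of rank $k$, so $n=q^{O(q^2)}$.

Label subperiod $\kappa$ by $0$ and the others by $1,\dots,q-1$. Each period of rank $0$ gets the word $w$ whose $i$-th letter is the label of the enclosing period of rank $i-1$. In each of them, open a facility at $x(w)$. Every bundle is then served by a facility whose word extends its own, at cost at most $q^{-3}$. A facility serves at most $kq=q^3$ bundles, so $\mathrm{OPT}\le2q^k$.

Call a bundle *final* if it is released in subperiod $\kappa$, if $\kappa\le q/2$, and if its word has at most $2q+1$ zeros. By Markov's inequality, the expected number of final bundles is at least $\sum_{i\le k}q^{k-i}\cdot\frac12\cdot\frac12q^{i-1}=q^{k+1}/4$.

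Reveal each $\kappa$ to the algorithm when subperiod $\kappa$ ends. A facility opened at time $t$ can hit final bundles at no more than $2q+1$ words. Consider a period containing $t$, other than the smallest one. It has final bundles at time $t$ only if its current subperiod has number $\kappa\le q/2$, which has conditional probability at most $2/q$. So the facility hits at most $1+(2q+1)\cdot2/q\le6$ final bundles in expectation. The expected cost of any algorithm is thus at least $q^{k+1}/24$. ∎

### 1.4 Preliminaries

The space $(\mathcal X,\mathrm{dist})$, the set of sites and their costs $\mathrm{open}(y)\ge0$ are known in advance. We assume that the minima over sites used below are attained. Every ball is covered by $2^d$ balls of half its radius, where $d\ge1$ is an integer. Hence an $r$-separated subset of a ball of radius $R\ge2r$ has $(R/r)^{O(d)}$ points. An *$r$-net* is a maximal $r$-separated set.

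Client $j$ arrives at time $t_j$ at point $x_j$ and reveals a function $w_j:[t_j,\infty)\to[0,\infty]$. This function is nondecreasing, left-continuous and unbounded, with $w_j(t_j)=0$. Connecting $j$ to a facility opened at site $y$ at time $t\ge t_j$ costs $\mathrm{dist}(x_j,y)+w_j(t)$. We write $D_j(\rho)=\max\{t:w_j(t)\le\rho\}$. The adversary is oblivious.

Until the end of Section 5, $n\ge16$ is a known upper bound on the number of clients. Logarithms are binary, powers of two may have negative exponents, and $\tilde O$ hides factors $(d\log\log n)^{O(1)}$. Let $s$ and $\Lambda$ be the smallest powers of two satisfying
$$s\ge\sqrt{\log n},\qquad \Lambda\ge(2^d\log n)^{c_1},\qquad\text{and let}\qquad \Gamma=\Lambda^{c_2d},\qquad \varepsilon=\frac1{s\log^9\Gamma}.$$
Here $c_1,c_2$ are sufficiently large integer constants. Note that $\log\Gamma=\tilde O(1)$ and $1/\varepsilon=\tilde O(s)$.

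## 2 Algorithm for the Covering Variant

Let $\mathrm{solo}_j=\min_y(\mathrm{open}(y)+\mathrm{dist}(x_j,y))$, so $\mathrm{solo}_j\le\mathrm{OPT}$. For each power of two $\rho\in[\mathrm{solo}_j/n,\ \mathrm{solo}_j/2)$, client $j$ issues a *request* $r=(j,\rho)$. It has position $x_r=x_j$, radius $\rho_r=\rho$, window $[t_j,D_j(\rho)]$ and penalty $\rho/\varepsilon$. For each power of two $\rho$, fix a $(\rho/\Lambda)$-net, and let $\mathrm{net}_\rho(x)$ be a point of it nearest to $x$.

**Definition 3 (actions).** An *action* consists of a site $y$, of cost $f$, and finitely many *policies*. A policy $(z,\rho,S)$ consists of a point $z$, a power of two $\rho\in[f/n,2f]$ with $\mathrm{dist}(y,z)\le16\rho$, and a set $S$ of clients that have arrived. Its *price* is $\varepsilon f+\sum_{j\in S}\mathrm{dist}(x_j,z)$. The action costs $f$ plus the prices of its policies.

When the action is performed at time $t$, the policy *covers* a request $(j,\rho')$ if $t$ is in its window, $\rho\le\rho'\le2f$, and either $j\in S$ or $\mathrm{dist}(\mathrm{net}_{\rho'}(x_j),z)\le2\rho'/\Lambda$. In the latter case it covers the request *by proximity*.

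The proximity condition holds whenever $\mathrm{dist}(x_j,z)\le\rho'/\Lambda$.

In the *covering variant*, an algorithm pays for its actions and for the penalties of uncovered requests. A *fractional* algorithm deterministically assigns nonnegative weights to finitely many actions whenever a window ends. It pays their weighted costs and a fraction $\max\{0,1-x(r)\}$ of each penalty, where $x(r)$ is the total weight covering $r$. We round it as follows.

**Algorithm 1.** View the weight of each action as an interval of that length. Put a Poisson process of rate $\lambda=8\ln(\Lambda/\varepsilon)$ on these intervals.

- **(a)** Perform an action if its interval receives a point.
- **(b)** For each radius $\rho'$ and each point $p$ of its net, take the actions having a policy with $\rho\le\rho'\le2f$ and $\mathrm{dist}(p,z)\le2\rho'/\Lambda$. Concatenate their intervals chronologically and cut the result into pieces of length $1/8$. When a piece is completed without a Poisson point, take the action with the cheapest site in it. Perform this action with just that one policy, and with $S=\emptyset$.

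**Lemma 4.** *The expected cost of Algorithm 1 is $\tilde O(1)$ times the fractional cost $\Phi$.*

*Proof.* Step (a) costs at most $\lambda\Phi$. In step (b), a piece is empty with probability $\varepsilon/\Lambda$, and then we pay at most $16$ times its weighted opening cost. A policy has price at least $\varepsilon f$ and is relevant for $2^{O(d)}\log n\le\Lambda$ pairs $(\rho',p)$. So step (b) costs at most $16\Phi$.

Requests with $x(r)<1/2$ have total penalty at most $2\Phi$. If weight at least $1/4$ covers $r$ by proximity, then its window contains a complete piece for $(\rho_r,\mathrm{net}_{\rho_r}(x_r))$, so $r$ is surely covered. Any other request $(j,\rho')$ is covered with weight at least $1/4$ by policies with $j\in S$ and $\rho'<\Lambda\,\mathrm{dist}(x_j,z)$. These requests have total penalty at most $8\Lambda\Phi/\varepsilon$, and each is missed with probability at most $\varepsilon/\Lambda$. ∎

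## 3 Competitive Analysis via an LP over Histories

A *history* $\mathcal H$ is a time at which some window ends, together with all clients that arrived by then. The following proposition is the core of the paper.

**Proposition 5.** *Take a distribution on finitely many instances. Give each request a mass $\mu_r\in[0,\rho_r/\varepsilon]$, which may depend on the whole instance. Suppose that for every history $\mathcal H$ of positive probability and every action $A$,*
$$\mathbb E\Big[\sum_{r\text{ covered by }A\text{ at }\mathcal H}\mu_r\ \Big|\ \mathcal H\Big]\le\mathrm{cost}(A).\tag{1}$$
*Then $\mathbb E\sum_r\mu_r\le\tilde O(s)\cdot\mathbb E[\mathrm{OPT}]$.*

**Corollary 6.** *Some fractional algorithm has cost $\tilde O(s)\cdot\mathrm{OPT}$ on every instance.*

*Proof.* For each history and each coverable set of requests, keep one action that covers this set at a cost within a factor $2$ of the infimum. For a finite family of instances $\omega$, consider the following linear program with $x,u\ge0$. The sums run over the histories of $\omega$.
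$$\begin{aligned}\min\ c\quad\text{subject to}\quad&\sum_{\mathcal H,A}\mathrm{cost}(A)\,x_{\mathcal H,A}+\sum_r\frac{\rho_r}{\varepsilon}\,u_{\omega,r}\le c\cdot\mathrm{OPT}(\omega)&&\forall\omega,\\ &u_{\omega,r}+\sum_{\mathcal H,\ A\text{ covering }r}x_{\mathcal H,A}\ge1&&\forall\omega,r.\end{aligned}$$
Write the dual variables as $p_\omega$ and $p_\omega\mu_r$, and draw $\omega$ with probability proportional to $p_\omega$. The dual objective is $\mathbb E\sum_r\mu_r/\mathbb E[\mathrm{OPT}]$. The dual constraints are $\mu_r\le\rho_r/\varepsilon$ and (1) for the kept actions. So $\mu/2$ satisfies the assumptions of Proposition 5, and the optimum is $\tilde O(s)$, uniformly over finite families.

We may assume $x\le1$. The required bound on one instance is a closed condition on finitely many coordinates of $x$. By Tychonoff's theorem, a single $x$ satisfies it for all instances. ∎

### 3.1 Restricting to one cost class

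We now start the proof of Proposition 5. Replace each $\mu_r$ by its conditional expectation at the end of its window. This preserves (1) and the expected total mass.

Fix an optimal solution of each instance, and let $C_j$ be the connection cost plus the waiting cost of $j$ in it. A request $(j,\rho)$ is *served* if $C_j\le\rho$. Its *owner* is then the optimal facility of $j$, which lies within $\rho$ of $x_j$ and opens inside the window. Unserved requests have total mass at most $2\,\mathrm{OPT}/\varepsilon$. For $r=(j,\rho)$, put
$$c_r=2\min\{C_j,\rho\}\ \text{ if }C_j>\rho/(2\Lambda),\qquad c_r=0\ \text{ otherwise}.$$
Then $\sum_rc_r=O(\log\Lambda)\cdot\mathrm{OPT}$.

A request has *class* $\varphi$, a power of two, if the cheapest site within its radius has cost in $(\varphi/2,\varphi]$. Since $\rho_r<\mathrm{solo}_j/2$, this implies $\rho_r<\varphi$. Let $N_\varphi$ count the optimal facilities of cost above $\varphi/2$. They include all owners of class-$\varphi$ requests, and $\sum_\varphi\varphi N_\varphi\le4\,\mathrm{OPT}$.

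Requests without a class are unserved. Requests of class $\varphi$ with radius below $\varphi/n$ have total mass at most $2\varphi/\varepsilon$, and they are unserved if $N_\varphi=0$. We delete both kinds, losing mass $O(\mathrm{OPT}/\varepsilon)$.

Split the other requests into *subproblems* by their class and by $\log\rho_r$ modulo $2\log\Lambda$. Fix a subproblem and scale it so that $\varphi=1$. Let $M$ be its total mass, $N$ its number of owners, and $C$ the sum of its values $c_r$. Proposition 5 follows by summing the next bound over all subproblems.

**Proposition 7.** $\mathbb E[M]\le\tilde O(s)\cdot\mathbb E[N+C]$.

**Clusters.** The radii in the subproblem lie in $[1/n,1)$. They belong to a sequence $\rho_1>\dots>\rho_{s^2}$ with $\rho_i=\rho_0\Lambda^{-2i}$. A request of radius $\rho_i$ has *level* $i$.

For $0\le i\le s^2$, put $\Delta_i=\rho_i/(2\Lambda)$. Take an ordered $(\Delta_i/4)$-net and a uniformly random radius from $[\Delta_i/4,\Delta_i/2]$, and assign each point to the first net point within this radius. Let $\mathcal P_i$ be the common refinement of the partitions numbered $0,\dots,i$. Its *clusters* have diameter at most $\Delta_i$. A cluster of $\mathcal P_{i-1}$ contains at most $\sqrt\Gamma$ clusters of $\mathcal P_i$, and it is covered by $\sqrt\Gamma$ balls of radius $\rho_i/\Lambda$.

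A ball of radius $\rho_i$ is cut by $\mathcal P_{i-1}$ with probability at most $\sum_{k<i}2^{O(d)}\rho_i/\Delta_k\le1/2$. So we can fix the partitions and delete the requests whose balls are cut in this way, keeping half of $\mathbb E[M]$. From now on, a served request of level $i$ and its owner lie in the same cluster of $\mathcal P_{i-1}$.

**Steps.** Order the requests by the ends of their windows, breaking ties by client number and radius. *Step* $t$ is the expiry of the $t$-th request, and $\mathbb E_t$ is the expectation given the history at that moment. A request is *alive* from the first step $t_r^-$ at which it has arrived until its own step $t_r^+$, inclusive. We place each owner $\sigma$ at the first step $t_\sigma$ at which one of its requests expires. All its requests are alive at $t_\sigma$.

**Offers.** Let $\delta(r,z)=0$ if $\mathrm{dist}(x_r,z)\le\rho_r/\Lambda$, and let $\delta(r,z)=\min\{\mathrm{dist}(x_r,z),2\rho_r\}$ otherwise. An *offer* at step $t$ is a center $z$ with a nonempty set $Q$ of alive requests such that
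$$\mathrm{dist}(x_r,z)\le2\rho_r\ \text{ for all }r\in Q,\qquad\sum_{r\in Q}\delta(r,z)\le\varepsilon.$$
Its *value* is $\mathbb E_t[\mu(Q)]-2\varepsilon$. It is *available* at a point $x$ if $\mathrm{dist}(x,z)\le6\rho(Q)$, where $\rho(Q)$ is the smallest radius in $Q$.

**Lemma 8.** *Offers with disjoint request sets that are available at a common point have total value at most $1$. In particular, $\mathbb E_t[\mu(Q)]\le2$ for every offer, and $\mu_r\le2$ for every request.*

*Proof.* Take a request of the smallest radius $\rho$ in these offers. It has a site $y$ of cost in $(1/2,1]$ within distance $\rho$. This site is within $9\rho$ of the common point, and hence within $15\rho(Q)$ of the center of each offer $(z,Q)$. For each offer take the policy $(z,\rho(Q),S)$, where $S$ contains the clients of the requests $r\in Q$ with $\delta(r,z)>0$. It covers $Q$ and has price at most $2\varepsilon$. Now apply (1). ∎

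## 4 Bounding the Dual Value

We prove Proposition 7. We first *discard* some requests by eight rules, and then count the mass of the *survivors*. Discarding is only bookkeeping: it changes no masses, clocks or inspections.

Call an amount of mass *negligible* if its expectation is at most $\tilde O(s)\,\mathbb E[N+C]+\mathbb E[M]/\log\Gamma$. We will discard $O(\log s)$ negligible amounts, so their expected total is at most $\tilde O(s)\,\mathbb E[N+C]+\mathbb E[M]/2$.

Let $K=5\log^2\Gamma$, and let $\eta$ be the largest power of two not exceeding $1/(128K)$.

### 4.1 Blocks and clocks

Let $g\in\{1,2,4,\dots,s\}$, let $a<s^2$ be a multiple of $g$, and let $v\in\mathcal P_a$. The *block* of height $g$ with root $v$ consists of the requests located in $v$ with levels in $(a,a+g]$. Its *leaves* are the clusters of $\mathcal P_{a+g}$ inside $v$, and its *visits* are all owners located in $v$. The block of height $1$ containing a request is its *home*.

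We put $B=s/g$. The blocks of height $g$ partition the requests and have $sBN$ visits in total. The following notions refer to one block, whose total mass we denote by $M'$.

- The *clock* $T(t)$ is the mass of the block's requests that expired before step $t$. Request $r$ *occupies* the segment $[T(t_r^+),T(t_r^+)+\mu_r)$. These segments are disjoint.
- The *span* of an interval of steps is the difference of the clock values at its ends. Let $L_r$ be the span of $[t_r^-,t_r^+]$.
- For a set $W$ of steps, $F(W)=\sum_{\text{leaves }u}\min\{\Gamma^2,\ \text{number of visits in }u\text{ during }W\}$. This function is monotone, subadditive and at most $\Gamma^{g+2}$.
- $W_r$ is the set of steps $t\le t_r^+$ with $T(t)\ge T(t_r^-)-\eta L_r$, and $F_r=F(W_r)$.

We discard a request $r$ in the following cases.

- **R1.** It is unserved, or $L_r>\Gamma$ in its home.
- **R2.** Its home has more than $\Gamma^2$ visits while $r$ is alive.
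- **R3.** In some block, $L_r>\Gamma^3F_r$.
- **R4.** In some block, $L_r\ge1$ and $F_r>BL_r$.

**Lemma 9.** *For each height, each of the rules R1–R4 discards negligible mass.*

*Proof.* *R1.* An unserved request has $\mu_r\le c_r/\varepsilon$. If $L_r>\Gamma$, then $r$ is alive at the first step at which the clock of its home reaches some positive multiple of $\Gamma$. These steps are stopping times, and there are at most $M/\Gamma$ of them over all homes. At each, the alive requests of the home form at most $\sqrt\Gamma$ offers. By Lemma 8, the expected loss is at most $2\,\mathbb E[M]/\sqrt\Gamma$.

Among requests alive at a common step, all expire while the last one is alive. So after R1,
$$\text{requests with the same home that are alive at a common step have mass at most }2\Gamma.\tag{2}$$

*R2.* The homes have $s^2N$ visits in total. By (2) and double counting, the loss is at most $s^2N\cdot2\Gamma/\Gamma^2\le N$.

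*R3.* Fix a block and a power of two $b$, and consider the remaining requests with $b/2<F_r\le b$. For those alive at a given step, the union of the intervals $W_r$ is covered by two of them. Their owners therefore lie in at most $2b$ leaves, and by (2) their mass is at most $4bg\Gamma$. Summing over the increments of the clock gives $\sum\mu_rL_r\le4bg\Gamma M'$. The loss is thus at most $8gM'/\Gamma^2$ for each of the $O(g\log\Gamma)$ values of $b$.

*R4.* The clock interval $[T(t_r^-)-\eta L_r,\ T(t_r^+)+2]$ has length at most $4L_r$. It contains the segment occupied by $r$ and the clock values of more than $BL_r$ visits. Choose a subfamily of these intervals that has the same union and covers no point three times. The union then has length at most $8/B$ times the number of visits. The total loss is at most $8sN$. ∎

From now on, every remaining request with $L_r\ge1$ satisfies
$$L_r/\Gamma^3\le F_r\le BL_r.\tag{3}$$

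### 4.2 Inspections

We now show that most of the mass is foreseen. Fix a block. For a power of two $b$, put $e_b=\eta b/(4B)$. A *pair* $(I,b)$ consists of a clock interval $I=[kh,(k+1)h)$ and a budget $b$. Here $k\ge0$ is an integer, and $h,b$ are powers of two with
$$1\le b\le\Gamma^{g+7},\qquad e_b\le h\le\Gamma^3b.$$
Let $t_0$ be the first step with $T(t_0)\ge(k+2)h$. We ignore the pair if there is no such step.

For each *allowance* $\alpha\in\{\varepsilon b,\varepsilon b/2,\dots,\varepsilon b/\Gamma\}$, we perform an *inspection* at step $t_0$, using only the history.

1. The *candidates* are the alive requests of the block with $T(t_r^-)\in I$. Take their longest prefix in the order of expiry for which some set $Z$ of at most $b$ points has $\sum_r\min_{z\in Z}\delta(r,z)\le\alpha$.
2. Assign each request of the prefix to its nearest point of $Z$. It is *lost* if this point is farther than $2\rho_r$. The lost mass is at most $\alpha/\varepsilon$.
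3. Split the rest of the prefix into at most $4b$ offers, called *batches*. At most $b$ requests have $\delta>\varepsilon$, and each becomes a batch centered at its own position. The others are packed greedily, point by point, into at most $3b$ batches.

A *cell* of level $i$ consists of the requests of one batch that have level at most $i$. The cell *of* a request is the one given by its batch and its own level. For $t\ge t_0$, let $p(t)$ be the $\mathbb E_t$-expected mass of the alive requests of a cell. This is a nonnegative supermartingale, and $p(t)\le2$ by Lemma 8.

The *checkpoints* of the inspection are the first steps at which the clock reaches $(k+2)h+le_b$, for $0\le l\le2h/(\eta e_b)$. There are $O(g\log^3\Gamma)$ triples $(b,h,\alpha)$. Each has at most $M'/h$ inspections, with at most $4b$ batches and $12Bh/(\eta^2b)$ checkpoints each. Hence
$$\sum_{\text{inspections}}4b\cdot(\text{number of checkpoints})=O(s\log^7\Gamma)\cdot M'.\tag{4}$$

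Call a cell *large* if $p(t_0)>8\varepsilon$. For a large cell with center $z$ and level $i$, let $V$ be the union of all large cells of the same inspection whose level $i'\le i$ and center $z'$ satisfy $\mathrm{dist}(z,z')\le6\rho_{i'}$.

We discard $r$ if one of the following happens in some inspection.

- **R5.** At a checkpoint, $r$ is alive and its cell has $p\le8\varepsilon$.
- **R6.** It is alive when the process $p$ of its cell completes its $(\log\Gamma)$-th upcrossing of $[4\varepsilon,8\varepsilon]$.
- **R7.** It belongs to a set $V$, and the requests of $V$ expiring before $r$ have mass above $6\log\Gamma$.

For the last rule, let $c(I)$ be the sum of $c_r$ over the block's requests with $T(t_r^-)\in I$ and $h\le L_r\le\Gamma^4h$. A request contributes to $O(\log^2\Gamma)$ pairs, so over all blocks of one height,
$$\sum_{\text{pairs}}c(I)=\tilde O(C).\tag{5}$$
A pair is *cheap* if $c(I)\le\varepsilon b$, and *expensive* otherwise. The *chosen* inspection of a cheap pair is the one with the smallest allowance $\alpha\ge c(I)$.

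Let $r$ have $L_r\ge1$ and pass R1–R4. A pair *fits* $r$ if $T(t_r^-)\in I$, $h\le\eta L_r$ and $b\ge F_r$. By (3), the following are valid pairs that fit $r$.

- Its *main pair* has $\eta L_r/2<h\le\eta L_r$ and $b=4Bh/\eta$.
- Its *fine pairs* have $F_r\le b<2F_r$ and any $h\in[e_b,\eta L_r]$. Here $2e_b\le\eta L_r$, and there are at most $4\log\Gamma$ such pairs.

The last rule is as follows.

- **R8.** Discard $r$ if it is lost in a chosen inspection, or if its main pair is expensive.

**Lemma 10.** *For each height, each of the rules R5–R8 discards negligible mass.*

*Proof.* *R5.* Fix a batch and a checkpoint. The discarded requests lie in the deepest cell with $p\le8\varepsilon$, so their expected mass is at most $8\varepsilon$. Now use (4) and the choice of $\varepsilon$.

*R6.* From a value at most $4\varepsilon$, a nonnegative supermartingale reaches $8\varepsilon$ with probability at most $1/2$. So $\log\Gamma$ upcrossings have probability at most $1/\Gamma$ (this is Dubins' inequality [8]). The expected loss is at most $2/\Gamma$ per cell. By (4), a block has $O(s^2\log^7\Gamma)M'$ cells.

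*R7.* Taking the deepest cell of each batch, write $V$ as a disjoint union of offers available at $z$. At $t_0$ each has value above $6\varepsilon$, so by Lemma 8 there are at most $1/(6\varepsilon)$ of them. Their alive parts remain available at $z$. By Lemma 8 again, the expected alive mass of $V$ is at most $1+2\varepsilon/(6\varepsilon)\le2$ at every step from $t_0$ on.

From any stopping step, the remaining mass thus exceeds $4$ with probability at most $1/2$. As single masses are at most $2$, the expired mass passes $6\log\Gamma$ with probability at most $1/\Gamma$. The expected loss is again at most $2/\Gamma$ per cell.

*R8.* A chosen inspection loses mass at most $\alpha/\varepsilon\le2c(I)/\varepsilon+b/\Gamma$. The requests with a given main pair occupy a clock interval of length at most $h+2h/\eta+2\le2b$, and $2b<2c(I)/\varepsilon$ if the pair is expensive. Sum these bounds using (4) and (5). ∎

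**Lemma 11.** *If a cheap pair fits a survivor $r$, then $r$ lies in a batch of its chosen inspection.*

*Proof.* Since $L_r\ge2h$, the request $r$ is a candidate. Let $Z$ contain one point of each leaf visited during $W_r$, so $1\le|Z|\le b$.

Take a candidate $r'$ of a client $j$ that expires no later than $r$. If it is served, its owner is a visit during $W_r$, because $h\le\eta L_r$. Then $Z$ has a point within $C_j+\rho_{r'}/(2\Lambda)$ of $x_j$, and so $\min_z\delta(r',z)\le c_{r'}$. If it is unserved, the same holds because $c_{r'}=2\rho_{r'}$.

Moreover, $h\le L_{r'}\le L_r+h\le\Gamma^3b+h\le\Gamma^4h$, so $r'$ contributes to $c(I)$. Hence the prefix ending with $r$ fits within the allowance. By R8, $r$ is not lost. ∎

### 4.3 Counting heavy visits

Consider a visit $\sigma$ whose survivors in the block have mass at least $1$. Let $t'$ be the step at which their expired mass reaches $1$. The *lag* of $\sigma$ is $\ell_\sigma=T(t'+1)-T(t_\sigma)\ge1$. Call $\sigma$ *heavy* if it owns a survivor in the block with $L_r>\Gamma^8\ell_\sigma$. All other visits are *light*. By R1, blocks of height $1$ have no heavy visits.

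**Lemma 12.** *The survivors that a light visit owns in the block have mass $O(\log^4\Gamma)$.*

*Proof.* We may assume that the mass is at least $1$. The survivors expiring by step $t'$ have mass at most $3$. The others have $\ell_\sigma\le L_r\le\Gamma^8\ell_\sigma$ and are alive at $t_\sigma$, so they have $O(\log\Gamma/\eta)$ distinct main pairs.

Fix one of these pairs. By R8, Lemma 11 and R5, each such survivor with this main pair lies in a large cell of the chosen inspection. The center of this cell is within $3\rho_r$ of $\sigma$. So all of them belong to the set $V$ of the deepest one. By R7, their mass is at most $6\log\Gamma+2$. ∎

It remains to count the heavy visits. For each, fix a survivor $r$ with $L_r>\Gamma^8\ell_\sigma$, and call $[t_r^-,t_r^+]$ the *lifetime* of the visit. Let $L$ and $b$ be the powers of two with $L\le L_r<2L$ and $F_r\le b<2F_r$, and put $e=e_b$. By (3), the ratio $b/L$ takes $O(\log\Gamma)$ values, and
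$$e\ge b/\Gamma>\Gamma^4\ell_\sigma.\tag{6}$$

Heavy visits of a block form a *family* if they agree on $b$, on $L$, on $\lfloor2T(t_\sigma)/L\rfloor$, and on whether $T(t_r^+)-T(t_\sigma)\ge L/2$. Families have the following properties.

- **(F1)** In forward or in backward time order, the lifetime of each member contains the steps of all subsequent members. By R2, each leaf therefore contains at most $\Gamma^2$ members. Looking at the first member, we see that the family has size $m\le F_r\le b$.
- **(F2)** For given $b$ and $L$, a step lies in the intervals $W_r$ of only $O(1)$ families. Indeed, $W_r$ contains $t_\sigma$ and has span below $3L$.

A step in the lifetime of $\sigma$ is *ripe* if, at this step, some offer of the block's requests has value at least $2\varepsilon$ and is available throughout the leaf of $\sigma$.

**Lemma 13.** *Suppose that all fine pairs of $r$ are cheap. Then the steps of the lifetime that are not ripe are covered by $K-1$ intervals, called gaps, each of span at most $2e$.*

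*Proof.* By Lemma 11, $r$ has a cell in the chosen inspection of each fine pair. Its center is within $3\rho_r$ of $\sigma$, and the leaf has diameter at most $\rho_r$. So a step is ripe if one of these cells has $p>4\varepsilon$.

The checkpoints of the fine pair of length $h$ cover the clock values from $T(t_r^-)+2h$ to $T(t_r^-)+2h/\eta$. Together, the fine pairs cover the lifetime except for an initial gap of span at most $2e$.

By R5, $p>8\varepsilon$ at each checkpoint in the lifetime. So every stretch between consecutive checkpoints in which $p$ drops to $4\varepsilon$ yields an upcrossing, except possibly the last stretch. By R6, each pair has at most $\log\Gamma$ such stretches. This gives at most $1+4\log^2\Gamma\le K-1$ gaps. ∎

Call a member of a family of size $m$ *promising* if it has an interval $U$ of ripe steps with
$$F(U)\ge\max\{m/(4K),\ e\}.$$

**Lemma 14.** *Fix a height. Apart from families of total size $\tilde O(s)(N+C)$, at least half of the members of every family are promising.*

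*Proof.* If some member has an expensive fine pair, then $m\le b<c(I)/\varepsilon$. The request of this member is alive at the step $t_0$ of the pair. By (F2), each pair is charged by $O(\log\Gamma)$ families. By (5), these families have total size $\tilde O(s)C$.

In every other family, Lemma 13 splits each lifetime into fewer than $K$ gaps and at most $K$ ripe intervals. We distinguish two cases.

*Case 1: $m\ge12Ke$.* The requests of a member $\sigma$ occupy measure at least $1$ in $[T(t_\sigma),T(t_\sigma)+\ell_\sigma]$, and $\ell_\sigma\le e$ by (6). So a gap contains the steps of at most $3e$ members.

By (F1), at least half of the members have $m/2$ or more members in their lifetime, and at most $3Ke\le m/4$ of those fall into gaps. Hence one ripe interval $U$ contains at least $m/(4K)\ge e$ members. As each leaf has at most $\Gamma^2$ members, $F(U)\ge m/(4K)$.

*Case 2: $m<12Ke$.* Then $m\le b/B$. If every member has a ripe interval with $F(U)\ge b/(4K)$, then all members are promising.

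Otherwise, call the family *concentrated*, and fix a member without such an interval. Its interval $W=W_r$ has $F(W)>b/2$, and its ripe intervals contribute less than $b/4$. The rest of $W$ consists of the gaps and the part before $t_r^-$. So there is an interval $R\subseteq W$ with $F(R)\ge b/(4K)$ and span at most $\eta L_r\le2\eta L$.

We bound the sum of $b$ over the concentrated families of a block. Split them into $\tilde O(1)$ types, by $b/L$ and by $\log L$ modulo $\log(1/\eta)$. Fix a family. Each family of its type with a smaller value $L'$ has $L'\le\eta L$, and its interval $W'$ has span in $[L',3L')$.

The intervals $W'$ that meet $R$ all lie within a span of $8\eta L$. Choose some of them that have the same union and cover no step three times. These satisfy $\sum L'\le16\eta L$. Since the ratios $b'/L'$ and $b/L$ are equal,
$$\sum F(W')\le\sum b'\le16\eta b\le b/(8K).$$
So at least $b/(8K)$ visits during $R$ lie in no interval $W'$ of such a smaller family. Charge the family to these visits.

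Within a type, a visit is charged for only one value of $L$, and hence $O(1)$ times by (F2). So $\sum b$ is $\tilde O(1)$ times the number of visits. Over all blocks, the concentrated families have total size at most $\tilde O(sBN)/B=\tilde O(s)N$. ∎

The next lemma combines the different distance scales.

**Lemma 15.** *For each height, there are $\tilde O(N/\varepsilon)$ promising visits.*

*Proof.* Let $a\le s^2$ be a multiple of $g$, and let $v\in\mathcal P_a$. Let $H_v(t)$ be the largest total value of disjoint offers at step $t$ that use only levels at most $a$ and are available throughout $v$. By Lemma 8, $0\le H_v(t)\le1$. Add two dummy steps, before and after all others, at which $H_v=2$.

If $u$ is a leaf of the block with root $v$, then $H_u(t)\ge H_v(t)$. If step $t$ is ripe for a visit in $u$, then
$$H_u(t)\ge H_v(t)+2\varepsilon.\tag{7}$$

Order all owners by their steps. For an owner $\sigma$ in $v$, consider the steps from the $\Gamma^2$-th preceding owner in $v$ to the $\Gamma^2$-th following one, using a dummy step if either is missing. The *label* $\beta_v(\sigma)\in[0,2]$ is the maximum of $H_v$ over this range.

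As we descend through the clusters containing $\sigma$, the range grows, so the label never decreases. Passing from a root $v$ to a leaf $u$, we say that $\sigma$ *gains* if $\beta_u(\sigma)\ge\beta_v(\sigma)+\varepsilon$. We say that it *crosses* a multiple $\tau$ of $\varepsilon$ if $\beta_v(\sigma)<\tau\le\beta_u(\sigma)$. In total there are at most $2N/\varepsilon$ gains and at most $2N/\varepsilon$ crossings.

Take a promising visit $\sigma$ with root $v$, leaf $u$ and ripe interval $U$. Let $\tau=\varepsilon\lfloor\beta_v(\sigma)/\varepsilon\rfloor$. By R2, the range defining $\beta_u(\sigma)$ contains the whole lifetime of $\sigma$. So if $H_v(t)\ge\tau$ for some $t\in U$, then $\sigma$ gains by (7). Otherwise, $U$ lies in a maximal interval $U^*$ on which $H_v<\tau$, and we assign $\sigma$ to $(v,\tau,U^*)$.

Fix a triple that receives some visit, and put $F^*=F(U^*)$. By (6), $F^*\ge\Gamma^4$.

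*Many visits during $U^*$ cross $\tau$.* All but $2\Gamma^2$ of them have $\beta_v<\tau$. In each leaf $u$, the first $\Gamma^2$ visits during $U^*$ have $\beta_u\ge\tau$, because their ranges contain the step just before $U^*$. So there are at least $F^*-2\Gamma^2\ge F^*/2$ crossings. Different triples give different crossings.

*Few visits are assigned to the triple.* They all have $\beta_v\ge\tau$, so at most $2\Gamma^2$ of them occur during $U^*$. The lifetime of any other contains the first or the last step of $U^*$. By (F2), these come from $O(1)$ families for each $b$ and $L$.

Each such family has $m\le\min\{b,4KF^*\}$, and $b\le\Gamma e\le\Gamma F^*$ by (6). Summing over the powers of two $b$, and over the $O(\log\Gamma)$ values of $L$ for each, gives $\tilde O(F^*)$ assigned visits.

Thus the number of promising visits is at most the number of gains plus $\tilde O(1)$ times the number of crossings. ∎

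*Proof of Proposition 7.* By Lemmas 14 and 15, there are $\tilde O(s)(N+C)$ heavy visits over all heights. For each owner, start with the $s$ blocks of height $s$ that it visits. Whenever it is heavy in a block, replace this block by the two blocks of half the height that it visits in the same range of levels.

The process ends with light visits that partition all survivors. Their number is at most $sN$ plus the number of heavy visits. By Lemma 12, the surviving mass is $\tilde O(s)(N+C)$. Together with Lemmas 9 and 10, this gives
$$\mathbb E[M]\le\tilde O(s)\,\mathbb E[N+C]+\mathbb E[M]/2.\qquad∎$$

## 5 From Covering to Facility Location

A covered client cannot simply connect, since a much closer facility may open later. We therefore treat a policy as insurance: the client keeps waiting, and it may eventually *claim*, that is, leave without a connection for a fee. We then remove the claims by connecting a few clients early.

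### 5.1 Algorithm definition

**Algorithm 2.** Simulate an algorithm for the covering variant, and open the site of each action. When a policy $(z,\rho,S)$ covers a request $(j,\rho')$ of a waiting client, proceed as follows.

- If it does so by proximity, $j$ joins the *net group* with radius $\rho'$ and center $\mathrm{net}_{\rho'}(z)$.
- Otherwise, if the waiting cost of $j$ is at most $\rho$, it joins the *list group* of this policy, with radius $\rho$ and center $z$.
- Otherwise, $j$ is connected to the facility of the action.

A client joins only its first group of each radius. It claims at time $D_j(\rho)$ for a fee of $\rho/\varepsilon$, where $\rho$ is the smallest radius of its groups. At any one time, actions come first, followed by claims in the order of radius and client number. A client with no covered request gets its own facility at time $D_j(\mathrm{solo}_j)$.

This defines an initial schedule. We remove its claims in *stages*, one for each radius, in increasing order. Each stage is an online transformation, so all stages run together.

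The stage for radius $\rho$ turns a schedule $\mathcal S$ into a schedule $\mathcal S'$. For a list group $G$ of radius $\rho$, let $y_G$ be the site of its action. For a net group, let $y_G$ be the cheapest site within $17\rho$ of its center. Put $k_G=\lfloor\varepsilon\,\mathrm{open}(y_G)/\rho\rfloor$.

A member of $G$ is *pending* until it connects or claims in $\mathcal S$. Order the pending members by $D_j(\rho)$, and then by number. The *reserve* of $G$ is an initial segment of this order, and its members are already connected in $\mathcal S'$. To *reset* $G$ at a facility, make the first $k_G$ pending members the reserve, and connect to this facility those not yet connected in $\mathcal S'$.

Schedule $\mathcal S'$ copies $\mathcal S$, skipping clients that it has already connected, with the following changes.

- **(a)** When a facility of $\mathcal S$ connects members of $G$, they stop being pending. For each one that was in the reserve, the next pending member, if any, enters the reserve. Unless already connected, it takes over that connection. We call this a *handover*.
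- **(b)** When a policy adds members to $G$, reset $G$ at the facility of its action, after applying (a).
- **(c)** When a member claims, remove it. If it was not in the reserve, open $y_G$, connect the claimant if necessary, and reset $G$ there.

### 5.2 Analysis

**Lemma 16.** *If the simulated algorithm has cost $\Psi$, then Algorithm 2 connects all clients at cost $O(\Psi+\mathrm{OPT}/\varepsilon)$.*

*Proof.* **The initial schedule.** Let $\rho_j$ be the smallest covered radius of $j$, or $\mathrm{solo}_j$ if there is none. Client $j$ connects or claims by time $D_j(\rho_j)$. Apart from distances included in policy prices, it pays $O(\rho_j/\varepsilon)$. Either $\rho_j\le2\,\mathrm{solo}_j/n$, or $j$ has an uncovered request of radius at least $\rho_j/4$. So the initial schedule, including fees, costs $O(\Psi+\mathrm{OPT}/\varepsilon)$.

**Correctness and waiting.** A stage connects each member of its groups no later than this member connects or claims in $\mathcal S$. So it removes all claims of its radius, and no waiting cost increases.

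**New facilities.** Smaller radii have already been removed, so a claimant is always the first pending member of its group. The size of the reserve plus the number of claims since the last reset stays at least $k_G$, unless the reserve contains all pending members. Hence each opening in (c) can be charged to $k_G+1$ claims. Their fees total $(k_G+1)\rho/\varepsilon\ge\mathrm{open}(y_G)$.

**New connections.** Members of a net group are within $4\rho/\Lambda$ of its center. In a list group, the distance from a member to the center is used at most twice, counting handovers, and it is part of the policy price. Apart from these distances, the connections in (c) cost $O((k_G+1)\rho)$, which the fees cover.

Consider the resets (b) caused by a policy $(z,\rho,S)$ at a site of cost $f$. Each affected group has $\mathrm{open}(y_G)\le f$. The list group costs $O(\varepsilon f)$, and the net groups cost at most
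$$\sum_{\rho\le\rho'\le2f}\frac{\varepsilon f}{\rho'}\Big(16\rho+\frac{5\rho'}{\Lambda}\Big)=O(\varepsilon f).$$
This is covered by the policy price.

**Handovers in net groups.** Follow a connection through the stages. It undergoes at most one handover per stage, and a handover in a net group lengthens it by at most $8\rho/\Lambda$. Its *nominal length* is its initial length plus the bounds on all increments so far, including those in list groups.

Call a net handover *long* if the nominal length is already at least $32\rho/\Lambda$, and *short* otherwise. Long handovers form a geometric sum, which is at most half of the final nominal length.

Consider the short handovers of radius $\rho$ at one facility of cost $f$. The centers of their groups are within $36\rho/\Lambda$ of the facility. So there are $2^{O(d)}$ such groups, and each has $k_G\le f/\rho$. The increments total at most $(8/\Lambda)\min\{2^{O(d)}f,\ n\rho\}$, and there are none if $\rho>f$. Summed over $\rho$, this is at most $f$ by the choice of $\Lambda$.

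Thus the final connection cost is at most twice the sum of the initial lengths, the increments in list groups and the opening costs. ∎

**Competitive ratio.**

*Proof of Theorem 1.* If $n$ is known, Corollary 6, Lemma 4 and Lemma 16 give an algorithm with expected cost $\tilde O(\sqrt{\log n})\cdot\mathrm{OPT}$.

Otherwise, run separate copies with bounds $n_k=2^{2^k}$ for $k=2,3,\dots$, and give the next $n_k$ clients to copy $k$. The optimum of each part is at most $\mathrm{OPT}$. The ratios of the copies are $2^{k/2}(dk)^{O(1)}$, and their sum over the copies used is $\sqrt{\log n}\cdot(d\log\log n)^{O(1)}$. ∎
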